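\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{url}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cov}{cov}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newcommand{\qed}{\hfill$\Box$\medbreak}
\newenvironment{proof}{\noindent{\bf Proof: }}{\qed}

\begin{document}

\title{Short Cycles, Sparse Determinants, and Exact Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for any $\delta>0$, computing the chromatic polynomial of an
$n$-vertex graph reduces to counting cycles of constant length in graphs with
$O(2^{(1/2+\delta)n})$ edges. As a consequence, an $O(m^{2-\epsilon})$
algorithm for counting short cycles, or for the characteristic polynomial or
integer determinant of a matrix with $m$ nonzero entries, would compute the
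chromatic number in time $O(2^{(1-\epsilon/3)n})$. Under the Log-Set Cover
Conjecture, we show that counting $k$-cycles requires time
$m^{2-O(\log k/k)}$, nearly matching the $O(m^{2-1/\lceil k/2\rceil})$ method
of Alon, Yuster, and Zwick, and that detecting a directed $k$-cycle requires
time $m^{1.38}$ for large $k$. Our construction also writes the $n\times n$
permanent as the trace of a product of matrices of order $2^{n/2+o(n)}$, one
for each row. This exponent is optimal.
\end{abstract}

\section{Introduction}

The worst-case study of graph coloring began with Lawler's
$O(2.4423^n)$ algorithm for the chromatic number~\cite{Law}, which
Eppstein~\cite{Epp} improved to $O(2.4151^n)$ by arranging that only small
independent sets need to be considered. Bj\"orklund, Husfeldt, and
Koivisto~\cite{BHK} then reached time $2^n n^{O(1)}$ by inclusion-exclusion.
Whether the base 2 can be lowered has been the main question of the subject
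ever since.

Several neighboring barriers fell in 2026. Pratt, and independently Zamir,
beat $2^n$ for every fixed number of colors (see~\cite{Pra}). Preprints of
OpenAI and Anthropic refuted the Exponential Time Hypothesis (ETH), and
Gaspers~\cite{Gas} extended their algorithms to weighted counting problems.
Chen, Mao, and Zhang~\cite{CMZ} deduced that Set Cover is subexponential when
all sets have size $o(\log n)$. However, none of this has lowered the base for
the chromatic number or for Set Cover with larger sets. In particular, the
Log-Set Cover Conjecture of Krauthgamer and Trabelsi~\cite{KT} is still open.
A $1.99982^n$ chromatic number algorithm had been derived from Strassen's
asymptotic rank conjecture~\cite{BCHKP}, but Liu has since shown that the
tensor it uses does not have small rank (see~\cite[Section 1.3]{CMZ}).

Polynomial time has a similar barrier. A cycle of length $k$ in an $m$-edge
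directed graph can be found in time $O(m^{2-1/\lceil k/2\rceil})$~\cite{AYZ}.
No algorithm is known whose exponent stays below 2 as $k$ grows, and the
assumption that there is none is itself used to prove lower
bounds~\cite{AHRVW}. Conditional lower bounds for cycles have been derived
from hypotheses about cliques, hypercliques, and
satisfiability~\cite{LVW,LV}, some of which are now refuted~\cite{CIMY}.
Likewise, Wiedemann's quadratic bound~\cite{Wie} for the determinant of a
general sparse matrix has not been beaten by a polynomial factor, even over a
finite field.

In this paper, we show that the $2^n$ barrier is an instance of the quadratic
one. We use the following ideas. The usual dynamic program looks for a
{\em path} through $2^n$ states. We look instead for a {\em cycle}. Two halves
of a cycle meet in two places, so there is room for the state to have only
$n/2$ bits, and we show that this many suffice. Modulo two, this follows from
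pairing up the vertices. For exact counts, we encode the terms of the
inclusion-exclusion formula as arithmetic progressions. The state graph is
sparse as long as each step handles only a small set. Finally, to deal with
large color classes, we use the refutation of ETH to write the family of all
independent sets as a short sum of products of families of small sets.

We do not obtain an unconditional $(2-\epsilon)^n$ coloring algorithm. What we
prove is a reduction, and it can be read in both directions. It gives a new
route to such an algorithm, in place of the one through asymptotic rank. It
also shows that, if the $2^n$ bound for coloring or for Set Cover is optimal,
then so is the exponent 2 for counting short cycles, and sparse characteristic
polynomials need quadratic time.

\section{Preliminaries}

Throughout, $V$ is a set of $n$ elements, usually the vertex set of a graph
$G$. We write $P_G(q)$ for the number of proper colorings of $G$ with colors
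$1,\ldots,q$. Logarithms are binary, and $H$ is the binary entropy function.
For $\alpha\le 1/2$, at most $2^{H(\alpha)n}$ subsets of $V$ have size at most
$\alpha n$. The notation $O^*$ hides a polynomial in $n$ that may depend on the
fixed parameters. We assume that $n$ is large in terms of these parameters.

An {\em $\ell$-layered graph}, for $\ell\ge 3$, is a directed graph whose
vertices are divided into layers $0,\ldots,\ell-1$, with every edge leading
from a layer to the next one modulo $\ell$. Each of its $\ell$-cycles meets
every layer once. Edges may have weights in a commutative ring, and otherwise
have weight one. We let $\cyc(\Gamma)$ be the sum, over the $\ell$-cycles of
$\Gamma$, of the product of the edge weights. If $A_j$ is the matrix of weights
from layer $j-1$ to layer $j$, then $\cyc(\Gamma)=\tr(A_1\cdots A_\ell)$.

The {\em convolution} of two functions on the subsets of $V$ is
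$$(f*g)(S)=\sum_{T\subseteq S}f(T)\,g(S\setminus T).$$
Its identity element is the indicator function of the empty set. If $\iota$ is
the indicator function of the independent sets of $G$, then
$P_G(q)=\iota^{*q}(V)$. A function is {\em uniform of size $s$} if it vanishes
on all sets of other sizes, and we store it as a list of its nonzero values. A
sequence $f_1,\ldots,f_k$ is {\em $\alpha$-small} if its members are uniform,
of sizes that are each at most $\alpha n$ and add up to $n$. Its
{\em partition sum} is $(f_1*\cdots*f_k)(V)$.

The {\em Log-Set Cover Conjecture}~\cite{KT} states that, for every
$\epsilon>0$, there is a bound $\Delta=O(\epsilon^{-1}\log n)$ such that no
randomized algorithm solves Set Cover with $n$ elements and sets of size at
most $\Delta$ in time $O^*(2^{(1-\epsilon)n})$.

We use two known results. A {\em constraint system} consists of Boolean
variables and constraints. A constraint of {\em width} $w$ is a table that
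gives a ring element for each assignment to some $w$ of the variables. The
{\em partition function} is the sum, over all assignments to the variables, of
the product of the constraints.

\begin{fact}[Gaspers {\cite[Theorem 1 and Section 2.1]{Gas}}]
\label{fact:csp}
For every $\epsilon>0$ there is a constant $C$ such that the partition function
of a constraint system over a commutative ring, with total width $L$ and
maximum width $B$, can be computed in $C^B 2^{\epsilon L}$ operations beyond
the time to read it. The algorithm is deterministic and does not depend on the
ring, which it accesses only by additions and multiplications starting from
$0$, $\pm1$, and the table entries.
\end{fact}

Thus, when the table entries include indeterminates, the algorithm produces an
arithmetic circuit for the partition function. We need this fact only in
Lemma~\ref{lem:indep}, and so only in Section~\ref{sec:chrom}.

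\begin{fact}[Isolation lemma \cite{MVV}]
\label{fact:iso}
Give the elements of an $N$-element set independent uniformly random costs in
$\{1,\ldots,2N\}$. Then any fixed nonempty family of subsets has a unique
member of minimum total cost, with probability at least $1/2$.
\end{fact}

\section{Small Sets and Short Cycles}

We begin with the count modulo two, which has a very short proof.

\begin{theorem}
\label{thm:parity}
Let $n$ be even and $k\ge3$. Let ${\cal F}_j$ be a family of $s_j$-element
subsets of $V$, where $s_1+\cdots+s_k=n$. Then there is an unweighted
$k$-layered graph $\Gamma$, with $2^{n/2}$ vertices per layer and at most
$2^{n/2}\sum_j|{\cal F}_j|$ edges, such that $\cyc(\Gamma)$ has the same parity
as the number of partitions $(S_1,\ldots,S_k)$ of $V$ with $S_j\in{\cal F}_j$.
It can be built in time $O^*(2^{n/2}(k+\sum_j|{\cal F}_j|))$.
\end{theorem}

\begin{proof}
Group the elements into $n/2$ pairs, and let
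$$E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
For a pair $p=(u,v)$ and a set $S$, let $T_p(S)$ be $I$, $E$, $F$, or $EF$,
according as $S$ contains neither element, only $u$, only $v$, or both. The
Kronecker product $T(S)=\bigotimes_p T_p(S)$ has order $2^{n/2}$ and at most
one nonzero entry per row. Let the adjacency matrix from layer $j-1$ to layer
$j$ be $\sum_{S\in{\cal F}_j}T(S)$, reduced modulo two. Then
$$\cyc(\Gamma)\equiv\sum_{S_1,\ldots,S_k}\ \prod_p
\tr\bigl(T_p(S_1)\cdots T_p(S_k)\bigr)\pmod 2.$$
Consider the term of one tuple $(S_1,\ldots,S_k)$. There are three cases.

\begin{itemize}
\item If the sets cover neither element of some pair, then that pair
contributes the factor $\tr I=2$.

\item If they cover exactly one element of some pair, then that pair
contributes the trace of a positive power of $E$ or of $F$, which is zero.

\item Otherwise they cover $V$. Their sizes add up to $n$, so they partition
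$V$. Every pair then contributes $\tr(EF)$ or $\tr(FE)$, and both equal one.
\end{itemize}

So the odd terms are exactly the partitions.
\end{proof}

The matrices $E$ and $F$ are the creation and annihilation operators of a
fermion, and the theorem is the reduction modulo two of the classical
supertrace formula for a Clifford algebra. Pairing up vertices was used in a
different way by Bj\"orklund~\cite{Bjo} to count perfect matchings.

Over the integers the supertrace counts partitions with signs, so we need
another encoding. Fix positive integers $k$ and $w$, and let $B=2^w$ and
$h=\lceil n/(2w)\rceil$. Divide $V$ into {\em digits} $V_1,\ldots,V_h$ of at
most $2w$ elements. For each digit, fix an injective map from its subsets to
$\{0,\ldots,B-1\}^2$. Applying these maps to the sets $X\cap V_c$ assigns to
each $X\subseteq V$ a distinct pair of vectors
$a(X),d(X)\in\{0,\ldots,B-1\}^h$. Let
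$$Y=\{0,\ldots,(k+1)B-1\}^h,\qquad Z=k^2hB^2.$$
A pair $y,y'\in Y$ {\em encodes $X$ at step $j$} if
$$y=a(X)+(j-1)\,d(X)\quad\mbox{and}\quad y'=a(X)+j\,d(X).$$
A pair encodes at most one set at each step. The condition can be checked one
coordinate at a time, since $y_c$ and $y'_c$ determine $X\cap V_c$.

\begin{lemma}
\label{lem:ap}
Let $u_1,\ldots,u_k$ map the subsets of $V$ to a commutative ring. Let
$U_j(y,y')=u_j(X)$ if $y,y'$ encodes $X$ at step $j$, and $U_j(y,y')=0$ if it
encodes no set. Then
$$\sum_{X\subseteq V}\ \prod_{j=1}^k u_j(X)
=\sum_{y_0,\ldots,y_k}\ \prod_{j=1}^k U_j(y_{j-1},y_j),$$
where the second sum is over the sequences in $Y$ that satisfy
\begin{equation}
\label{eq:cs}
k\sum_{j=1}^k\|y_j-y_{j-1}\|^2=\|y_k-y_0\|^2.
\end{equation}
In every nonzero term, the left side of~(\ref{eq:cs}) is at most $Z$.
\end{lemma}

\begin{proof}
Let $d_j=y_j-y_{j-1}$. The two sides of~(\ref{eq:cs}) differ by
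$\sum_{i<j}\|d_i-d_j\|^2$, so the equation holds exactly when the sequence is
an arithmetic progression. A progression with a nonzero term encodes some set
$X$ at its first step, so it is the progression $y_j=a(X)+j\,d(X)$. Conversely,
for every $X$ this progression lies in $Y$ and encodes $X$ at every step. The
last claim holds because $\|d(X)\|^2\le hB^2$.
\end{proof}

This use of convexity goes back to Behrend~\cite{Beh}. The lemma is an explicit
form, for a cycle, of a theorem of Vrana and Christandl~\cite{VC} on extracting
diagonal tensors from networks. We now combine it with inclusion-exclusion and
make every step sparse.

\begin{theorem}
\label{thm:exact}
For every $k$, $\alpha\le1/2$, and $0<\delta\le1$, there is an $\ell$ with the
following property. Given an $\alpha$-small sequence $f_1,\ldots,f_k$ with
values in a commutative ring, we can build a weighted $\ell$-layered graph
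$\Gamma$ such that $\cyc(\Gamma)$ is its partition sum. The size of $\Gamma$
and the time to build it are $O^*(2^{(1/2+H(\alpha)+\delta)n})$.
\end{theorem}

\begin{proof}
Sets whose sizes add up to $n$ partition $V$ if and only if they cover it. So,
by inclusion-exclusion~\cite{BHK}, the partition sum is
$\sum_X\prod_j u_j(X)$, where
$$u_1(X)=(-1)^{|V\setminus X|}\sum_{S\subseteq X}f_1(S),\qquad
u_j(X)=\sum_{S\subseteq X}f_j(S)\quad(j>1).$$
Take $w=\lceil\delta^{-1}\log(k+1)\rceil$, so that
$|Y|=O(2^{(1+\delta)n/2})$. Divide the $h$ coordinates into
$b=\lceil2/\delta\rceil$ blocks of nearly equal size. The coordinates in one
block have $O(2^{\delta n/2})$ possible values.

The vertices of $\Gamma$ record a vector $y\in Y$ and a counter
$z\in\{0,\ldots,Z\}$. In layer $0$ we allow only $z=0$. Going around the
layers, we pass through stages $j=1,\ldots,k$ and then a closing stage. Stage
$j$ has the following $b+2$ steps.

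\begin{itemize}
\item The first step chooses a set $S$ with $f_j(S)\ne0$. It leads from $(y,z)$
to $(S,y,z)$ and has weight $f_j(S)$.

\item There is then one step for each block. It leads from $(S,y,z)$ to
$(S,y',z+k\|y'-y\|^2)$, where $y'$ agrees with $y$ outside the block. For each
coordinate $c$ in the block, $y_c,y'_c$ must encode at step $j$ a set $X_c$
with $S\cap V_c\subseteq X_c\subseteq V_c$. The weight is the product over the
block of $(-1)^{|V_c\setminus X_c|}$ if $j=1$, and is one otherwise.

\item The last step leads from $(S,y,z)$ to $(y,z)$ and has weight one.
\end{itemize}

The closing stage also has one step for each block. This step has weight one
and leads from $(y,z)$ to $(y',z-\|y'-y\|^2)$, for any $y'\in Y$ that agrees
with $y$ outside the block. In all stages we omit edges whose new counter value
is not allowed. The number of layers is $\ell=k(b+2)+b$.

A path through stage $j$ is determined by its endpoints and by $S$. Summing
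over $S$, the paths from $(y,z)$ to $(y',z+k\|y'-y\|^2)$ have total weight
$U_j(y,y')$. The closing stage has one path from $(y_k,z)$ to $(y_0,0)$ if
$z=\|y_k-y_0\|^2$, and none otherwise. The counter first increases and then
decreases to zero, so by the last claim of Lemma~\ref{lem:ap} its limited range
excludes no nonzero term. Therefore $\cyc(\Gamma)$ is the right side of the
formula in that lemma, which is the partition sum.

Each layer has at most $2^{H(\alpha)n}|Y|(Z+1)$ vertices. The steps that choose
or forget $S$ have one edge for each triple $(S,y,z)$, and the other steps have
out-degree $O(2^{\delta n/2})$. This gives the bounds on size and time.
\end{proof}

The next result applies the same construction to the permanent, and shows that
the exponent $n/2$ is the right one for traces of this kind.

\begin{theorem}
\label{thm:per}
The permanent of an $n\times n$ matrix of indeterminates equals
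$\tr(A_1\cdots A_n)$, where each $A_j$ has order $2^{n/2+O(\sqrt{n\log n})}$
and its entries are integer linear forms in row $j$. Over any field, such
matrices must have order at least $\binom{n}{\lfloor n/2\rfloor}^{1/2}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:ap}, with $k=n$ and $w=\lceil\sqrt{n\log n}\,\rceil$, to
Ryser's formula
$$\per(x)=\sum_X(-1)^{n-|X|}\prod_{j=1}^n\ \sum_{v\in X}x_{jv},$$
with the sign included in $u_1$. Index rows and columns by
$Y\times\{0,\ldots,Z\}$. Let $A_j$ have the entry $U_j(y,y')$ in row $(y,z)$
and column $(y',z+n\|y'-y\|^2)$. Let $A_0$ have a one in row
$(y,\|y-y'\|^2)$ and column $(y',0)$. All other entries are zero. Then the
permanent is $\tr(A_1\cdots A_nA_0)$, and we absorb $A_0$ into $A_n$. The
logarithm of the order is at most
$$\Bigl(\frac{n}{2w}+1\Bigr)\bigl(w+\log(n+1)\bigr)+2w+O(\log n)
=\frac n2+O(\sqrt{n\log n}).$$

For the lower bound, suppose the order is $N$, and let $X$ and $X'$ be sets of
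$\lfloor n/2\rfloor$ columns. Substitute the unit vectors of $X$ for the first
$\lfloor n/2\rfloor$ rows, and those of the complement of $X'$ for the other
rows. The permanent is one if $X=X'$ and zero otherwise. It also has the form
$\tr(Q_XR_{X'})$, an inner product of two vectors of dimension $N^2$. So an
identity matrix of order $\binom{n}{\lfloor n/2\rfloor}$ has rank at most
$N^2$.
\end{proof}

The lower bound is Nisan's rank argument~\cite{Nis}. If we ask for a single
entry of the product instead of its trace, we get an algebraic branching
program, and the same argument forces order $\binom{n}{\lfloor n/2\rfloor}$.
Curticapean~\cite{Cur} recently found unrestricted branching programs for the
permanent of size $O^*((2-10^{-40})^n)$.

\section{Chromatic Number}
\label{sec:chrom}

Small color classes can be grouped into a constant number of small sets, to
which Theorem~\ref{thm:exact} applies. The difficulty is that a coloring may
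also have classes of linear size. The next three lemmas break these up. The
first two are standard, as branching on high-degree vertices~\cite{IPZ} and as
depth reduction for arithmetic circuits~\cite{Hya,AV}. We prove them in the
form we need.

\begin{lemma}
\label{lem:branch}
For any integer $\Delta\ge2$, we can partition the independent sets of $G$ into
at most $2^{H(1/\Delta)n}$ classes of the form
$\{F\cup I: I\subseteq U\mbox{ is independent}\}$, where $F\cap U=\emptyset$
and $G[U]$ has maximum degree less than $\Delta$. The pairs $(F,U)$ can be
listed in time $O^*(2^{H(1/\Delta)n})$.
\end{lemma}

\begin{proof}
Start with $F=\emptyset$ and $U=V$. While $G[U]$ has a vertex $v$ of degree at
least $\Delta$, branch in two ways. Either delete $v$ from $U$, or add $v$ to
$F$ and delete it and its neighbors from $U$. A path from the root to a leaf
has at most $n$ steps, of which at most $n/\Delta$ are of the second kind. The
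positions of these steps determine the leaf.
\end{proof}

Suppose that the variables of a polynomial are divided into $b$ groups. The
polynomial has {\em type} $T\subseteq\{1,\ldots,b\}$ if each of its monomials
is a product of one variable from each group in $T$. The zero polynomial has
every type.

\begin{lemma}
\label{lem:split}
Let $1\le t\le b$ be constants, and let each group have at most $W$ variables.
Suppose that a polynomial of type $\{1,\ldots,b\}$ over a commutative ring is
given by a circuit with $s$ gates. Then it is a sum of $O(s^{3b/t})$ products,
each of at most $3b/t$ factors whose types partition $\{1,\ldots,b\}$ into sets
of size at most $t$. The coefficients of all factors can be found in
$O(s^{3b/t+2}W^t)$ operations.
\end{lemma}

\begin{proof}
Replace each gate $g$ by gates for its components $g_T$ of every type, using
$(g+g')_T=g_T+g'_T$ and
$(gg')_T=\sum_{T'\subseteq T}g_{T'}g'_{T\setminus T'}$. This gives a
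{\em typed} circuit of size $O(s)$. In it, the two inputs of a sum have the
type of the sum, and the types of the two inputs of a product partition the
type of the product.

Consider a typed circuit whose output $\Phi$ has a type of size $\tau\ge2$.
Call a gate {\em middle} if the size of its type is in $[\tau/3,2\tau/3]$, and
{\em large} if it is greater. Replace one middle gate $g$ by a new variable
$z$. Any gate that depends on $z$ has a type containing that of $g$, so at most
one input of any product depends on $z$. Every gate therefore computes a
polynomial $u_0+zu_1$, and we can compute all the polynomials $u_0$ and $u_1$
by a typed circuit of at most twice the size. At the output this gives
$$\Phi=\Phi_0+g\,\Phi_1.$$
Here the types of $g$ and $\Phi_1$ partition that of $\Phi$, and $\Phi_0$ is
computed by the circuit with $g$ set to zero.

Repeat this step on $\Phi_0$ until all middle gates are zero. Then all large
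gates compute zero, by induction: a nonzero leaf has a type of size at most
one, the inputs of a large sum are large, and a large product has an input that
is middle or large. So $\Phi$ is a sum of $O(s)$ products of two factors. Each
factor has a typed circuit of size $O(s)$ and a type of size at least $\tau/3$.

Apply this recursively to every factor whose type has size greater than $t$.
All factors produced have types of size greater than $t/3$. So each final
product has at most $3b/t$ factors and is the result of fewer than $3b/t$
splits, and the number of products is $O(s^{3b/t})$. To find a coefficient of a
factor, evaluate its circuit with the variables of that monomial set to one and
all others set to zero.
\end{proof}

\begin{lemma}
\label{lem:indep}
Let $\alpha,\eta>0$ be constants and let $r=3\lceil2/\alpha\rceil$. Given $G$
and a modulus $M\le n^2$, we can write $\iota$, modulo $M$, as a sum of
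$O^*(2^{\eta n})$ convolutions $g_1*\cdots*g_r$, in which each $g_i$ is uniform
of size at most $\alpha n$. This takes time $O^*(2^{(\eta+\alpha)n})$.
\end{lemma}

\begin{proof}
Choose $\Delta\ge2$ with $H(1/\Delta)\le\eta/2$. It suffices to treat each
class $(F,U)$ of Lemma~\ref{lem:branch} separately. Let $t$ be a constant to be
chosen, let $b=rt/3$, and divide $V$ into sets $V_1,\ldots,V_b$ of nearly equal
size. Introduce an indeterminate $z_{c,T}$ for each $T\subseteq V_c$, and let
those with index $c$ form group $c$.

Define a constraint system with one Boolean variable for each vertex, so that
an assignment is a subset of $V$. For each edge of $G[U]$, a constraint is zero
if both endpoints are chosen, and one otherwise. For each $c$, a constraint on
$V_c$ gives the chosen subset $T$ the value $z_{c,T}$ if
$F\cap V_c\subseteq T\subseteq F\cup U$, and zero otherwise. The partition
function is
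$$\Phi=\sum_J\ \prod_{c=1}^b z_{c,\,J\cap V_c},$$
where $J$ ranges over the independent sets in the class. The total width is at
most $(\Delta+1)n$, and the maximum width is $\lceil n/b\rceil$. By
Fact~\ref{fact:csp}, we can find a circuit for $\Phi$ whose size and
construction time are at most
$$s=O^*\bigl(C^{n/b}\,2^{\epsilon(\Delta+1)n}\bigr).$$
Here we take $C\ge2$ to cover the time to read the tables. Choose first
$\epsilon$, which fixes $C$, and then $t$, so that $s^{r+2}=O^*(2^{\eta n/2})$.
This is possible because $r$ depends on neither of them.

Now apply Lemma~\ref{lem:split} over the integers modulo $M$, noting that
$3b/t=r$. A factor of type $T$ defines a function on the subsets $S$ of
$\bigcup_{c\in T}V_c$, namely the coefficient of
$\prod_{c\in T}z_{c,S\cap V_c}$. We extend it by zero to all other sets. Under
this correspondence, $\Phi$ is the indicator function of the class, and a
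product of factors with disjoint types is a convolution.

Each factor involves at most $t\lceil n/b\rceil\le\alpha n/2+t\le\alpha n$
vertices, and $W^t\le2^{\alpha n}$. Finally, split each factor into its uniform
parts, which multiplies the number of terms by at most $(n+1)^r$, and pad each
convolution to length $r$ with identity elements.
\end{proof}

\begin{figure}[t]
\begin{tabbing}
// Build a layered graph whose number of shortest-length cycles is
$P_G(q)$ modulo $M$. \\
\\
graph cycleGraph (graph $G$, int $q$, int $M$) \\
\{ \quad \= \\
 \> compute $\iota^{*j}(S)$ for all $j\le q$ and $|S|\le\alpha n$; \\
 \> write $\iota$ as a sum of convolutions, by Lemma~\ref{lem:indep}; \\
 \> $\Gamma$ = the empty graph; \\
 \> for (each profile) \\
 \> \quad \= for (each choice of a convolution of the right size for every
pivot) \\
 \> \> \quad \= add to $\Gamma$ the graph of Theorem~\ref{thm:exact} for the
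resulting sequence; \\
 \> replace each edge of weight $x\in\{0,\ldots,M-1\}$ by $x$ paths of length
two; \\
 \> return $\Gamma$; \\
\}
\end{tabbing}
\caption{Reduction from counting colorings to counting cycles.}
\label{fig:red}
\end{figure}

We can now prove our main result. Figure~\ref{fig:red} summarizes the
reduction.

\begin{theorem}
\label{thm:main}
For every $\delta>0$ there is an $\ell$ with the following property. Given an
$n$-vertex graph $G$ and integers $q\le n$ and $2\le M\le n^2$, we can build an
unweighted $\ell$-layered graph $\Gamma$ with
$\cyc(\Gamma)\equiv P_G(q)\pmod M$ in deterministic time
$O(2^{(1/2+\delta)n})$.
\end{theorem}

\begin{proof}
Choose an integer $p\ge2$ such that $\alpha=1/p$ satisfies
$H(\alpha)+2\alpha<\delta$. Given a coloring, let $\sigma_i$ be the number of
vertices whose color is at most $i$. Call color $i$ a {\em pivot} if
$\lfloor p\sigma_i/n\rfloor>\lfloor p\sigma_{i-1}/n\rfloor$. There are at most
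$p$ pivots. They divide the other colors into at most $p+1$ {\em runs} of
consecutive colors, some possibly empty. Each run colors fewer than $\alpha n$
vertices.

The {\em profile} of the coloring lists its pivots, and the number of vertices
colored by each pivot and by each run. These numbers add up to $n$, and
$\lfloor p\sigma/n\rfloor$ increases across each pivot and is constant across
each run. There are polynomially many lists with these properties. Since
$\sigma_i$ is nondecreasing, any coloring that matches the numbers in such a
list has that list as its profile. Therefore $P_G(q)$ is the sum, over these
lists, of
$$(\rho_0*\iota_1*\rho_1*\iota_2*\rho_2*\cdots)(V).$$
Here $\iota_i$ is the restriction of $\iota$ to sets of the size listed for the
$i$th pivot. If the $i$th run has $j$ colors, then $\rho_i$ is the restriction
of $\iota^{*j}$ to sets of the size listed for that run.

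We compute all the functions $\rho_i$ from the recurrence
$\iota^{*j}=\iota*\iota^{*(j-1)}$ on sets of size at most $\alpha n$, in time
$O^*(2^{(H(\alpha)+\alpha)n})$. Next, apply Lemma~\ref{lem:indep} with
$\eta=\alpha^2$. Modulo $M$, each $\iota_i$ is the sum of those convolutions
whose sizes add up to the size of that pivot. Expanding these sums writes
$P_G(q)$, modulo $M$, as a sum of $O^*(2^{p\eta n})=O^*(2^{\alpha n})$
partition sums of $\alpha$-small sequences. We pad each sequence to the same
constant length $pr+p+1$.

Apply Theorem~\ref{thm:exact} to each sequence, with $\alpha$ in place of
$\delta$, and take the disjoint union of the resulting graphs. Its size is
$O^*(2^{(1/2+H(\alpha)+2\alpha)n})$. To remove the weights, represent each one
by an integer $x\in\{0,\ldots,M-1\}$, and replace its edge by $x$ paths of
length two through new vertices. This doubles the number of layers and
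increases the size by a factor of $O(M)$.
\end{proof}

\begin{theorem}
\label{thm:cons}
Let $0<\epsilon\le1$, and suppose that at least one of the following problems
can be solved in time $O(m^{2-\epsilon})$.
\begin{enumerate}
\item Counting the $\ell$-cycles of a directed graph with $m$ edges, for every
fixed $\ell$.
\item The same problem for undirected graphs.
\item Computing the characteristic polynomial of a $0$-$1$ matrix modulo a
prime, where the order, the number of ones, and the prime are at most $m$.
\item Computing the determinant of an integer matrix with at most $m$ nonzero
entries, each of absolute value at most $m$.
\end{enumerate}
Then we can compute the chromatic polynomial, the chromatic number, and an
optimal coloring of any $n$-vertex graph in time $O(2^{(1-\epsilon/3)n})$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\delta=\epsilon/12$ and a prime $M$. We
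first show that each of the four algorithms finds $\cyc(\Gamma)$ modulo $M$.
This is immediate for the first.

For the second, forget the directions of the edges. Count the $\ell$-cycles
that meet every layer, by inclusion-exclusion over the $2^\ell$ sets of layers.
Edges join only consecutive layers, so these are exactly the directed
$\ell$-cycles of $\Gamma$.

For the other two, let $A$ be the adjacency matrix of $\Gamma$. The length of
every directed cycle is a multiple of $\ell$, so expanding the determinant over
sets of disjoint cycles gives
\begin{equation}
\label{eq:det}
\det(I-xA)\equiv1-\cyc(\Gamma)\,x^\ell\pmod{x^{2\ell}}.
\end{equation}
Thus $-\cyc(\Gamma)$ is a coefficient of the characteristic polynomial of $A$.
Its residue modulo $M$ can also be read from the integer $\det(I-MA)$.

For large $n$ there are at least $n$ primes between $n$ and $n^2$, and
$P_G(q)\le n^n$. So polynomially many calls give $P_G(0),\ldots,P_G(n)$ by the
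Chinese remainder theorem. These values determine the chromatic polynomial and
the chromatic number. To find a coloring, try each missing edge in turn, and
add it to $G$ if this does not increase the chromatic number. The resulting
graph is complete multipartite, and its parts form an optimal coloring. The
time bound follows because $(2-\epsilon)(1/2+\delta)<1-\epsilon/3$.
\end{proof}

\section{Set Cover}

For Set Cover with small sets, Theorem~\ref{thm:parity} gives a bound for each
cycle length separately. Fix $k\ge3$, and consider an instance that asks for a
cover of $V$ by at most $t$ of the given sets, all of size at most
$\Delta=o(n)$. There are $2^{o(n)}$ distinct sets of this size. Let $\cov(S)$
be the least number of given sets needed to cover $S$. The usual dynamic
program finds $\cov(S)$ for all sets of size at most $n/k+\Delta$, in time
$2^{(H(1/k)+o(1))n}$.

Call a partition $(S_1,\ldots,S_k)$ of $V$ {\em good} if each $|S_j|$ is within
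$\Delta$ of $n/k$, and $\sum_j\cov(S_j)\le t$. A good partition yields a cover.
Conversely, given a cover, assign each element to one set that contains it, and
list the sets in any order. End the $j$th part as soon as the number of
elements assigned so far reaches $jn/k$. This gives a good partition.

\begin{theorem}
\label{thm:sc}
Suppose that the parity of the number of $k$-cycles in a $k$-layered graph with
$m$ edges can be found in time $O(m^c)$, where $c\ge1$. Then Set Cover with
sets of size $o(n)$ can be solved in randomized time
$2^{c(1/2+H(1/k))n+o(n)}$. In particular, the Log-Set Cover Conjecture implies
$$c\ \ge\ \frac{2}{1+2H(1/k)}\ =\ 2-O\Bigl(\frac{\log k}{k}\Bigr).$$
\end{theorem}

\begin{proof}
We may assume that $n$ is even, by adding an element with its own singleton set
and increasing $t$ by one. View a partition as a subset of
$V\times\{1,\ldots,k\}$, and choose random costs as in Fact~\ref{fact:iso}.

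Try all choices of a size $s_j$ within $\Delta$ of $n/k$, a budget $t_j$, and a
cost $c_j$ for each part, with $\sum s_j=n$ and $\sum t_j\le t$. There are
polynomially many choices. Let ${\cal F}_j$ consist of the sets $S$ that have
size $s_j$, satisfy $\cov(S)=t_j$, and cost $c_j$ when used as part $j$. Apply
Theorem~\ref{thm:parity}, and accept if any of the graphs has an odd number of
$k$-cycles. Each graph has at most $2^{(1/2+H(1/k)+o(1))n}$ edges.

Every partition drawn from these families is good, so we never accept wrongly.
If a good partition exists, then with probability at least $1/2$ there is a
unique cheapest one. For its sizes, budgets, and costs, the families admit
exactly one partition, and we accept.
\end{proof}

This bound is tight up to the factor of $\log k$ in its second term. Indeed,
the method of Alon, Yuster, and Zwick~\cite{AYZ} also counts $k$-cycles in a
$k$-layered graph. Let $\theta=m^{1/\lceil k/2\rceil}$. Count the cycles
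through each of the $O(m/\theta)$ vertices of degree greater than $\theta$ in
linear time, deleting each one afterwards. Then list the
$O(m\theta^{\lceil k/2\rceil-1})$ remaining paths through each half of the
layers, and match them by their endpoints. The total time is
$O(m^{2-1/\lceil k/2\rceil})$.

By~(\ref{eq:det}), the conjecture also rules out an $O(m^{2-\epsilon})$
algorithm for sparse characteristic polynomials over the two-element field. We
finish with a weaker bound that applies to merely detecting a cycle.

\begin{theorem}
\label{thm:detect}
Suppose that a $k$-cycle in a $k$-layered graph with $m$ edges can be detected
in time $O(m^c)$, where $c\ge1$. Then Set Cover with sets of size $o(n)$ can be
solved in randomized time $2^{c(1/(2\ln2)+H(1/k))n+o(n)}$. In particular, the
Log-Set Cover Conjecture implies $c\ge2\ln2-O(\log k/k)$.
\end{theorem}

\begin{proof}
Try all budgets with $\sum t_j\le t$, and let ${\cal F}_j$ consist of the sets
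$S$ with $|S|\le n/k+\Delta$ and $\cov(S)\le t_j$. Put each element into one of
$V_1,\ldots,V_k$, independently and uniformly at random. Reject unless each
$|V_i|$ is within $n^{2/3}$ of $n/k$. All indices are taken modulo $k$.

The vertices of layer $j$ are the sets $X\subseteq V\setminus V_j$ such that,
for each $r\in\{1,\ldots,k-1\}$, the size of $X\cap V_{j-r}$ is within
$\Delta+n^{2/3}$ of $rn/k^2$. For $X$ in layer $j-1$ and $S\in{\cal F}_j$ with
$V_j\subseteq X\cup S$, we add an edge from $X$ to $(X\cup S)\setminus V_j$ if
that set is a vertex of layer $j$.

Consider a $k$-cycle, and an element of $V_j$. This element is absent from the
cycle's vertex in layer $j$, but it belongs to $X\cup S$ on the edge that
returns to that vertex. So one of the $k$ sets used along the cycle contains
it, and these sets cover $V$.

Conversely, given a good partition with $\cov(S_j)=t_j$, let
$$X_j=\bigcup_{r=1}^{k-1}\bigl(V_{j-r}\cap(S_{j-r+1}\cup\cdots\cup S_j)\bigr).$$
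Then $V_j\subseteq X_{j-1}\cup S_j$ and $X_j=(X_{j-1}\cup S_j)\setminus V_j$.
By Chernoff's bound, with probability $1-o(1)$ we do not reject and every $X_j$
is a vertex of layer $j$. In that case these vertices form a cycle.

Finally, because $H$ is concave and vanishes at $0$ and $1$, the logarithm of
the number of vertices in a layer is at most
$$\frac nk\sum_{r=1}^{k-1}H\Bigl(\frac rk\Bigr)+o(n)
\le n\int_0^1H(x)\,dx+o(n)=\frac{n}{2\ln2}+o(n).$$
Each vertex has out-degree at most $2^{(H(1/k)+o(1))n}$, which gives the time
bound.
\end{proof}

\section{Conclusions}

We have shown that the dynamic program for graph coloring can be closed into a
cycle with about $2^{n/2}$ states, and used this to reduce the chromatic
polynomial to counting short cycles and to sparse determinants. It remains open
whether the chromatic number can be found in time $O((2-\epsilon)^n)$.

By Theorem~\ref{thm:sc}, an algorithm that counts $k$-cycles in time
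$m^{2-\omega(\log k)/k}$ would refute the Log-Set Cover Conjecture. Can the
gap of $\log k$ between this and the known algorithm be closed from either
side? A faster coloring algorithm would only need to handle the graphs that we
construct, which are built from Kronecker products and may be easier than
general sparse graphs.

Our nearly quadratic bounds use cancellation, and so apply to counting and to
parity. It would be of interest to raise the exponent $2\ln2$ for detection.

Finally, we recover the number of cycles from a coefficient of a polynomial, or
from the digits of an integer determinant. A single determinant over a small
field does not seem to be enough. Would a subquadratic algorithm for solving
sparse linear systems over a finite field also lead to faster graph coloring?

\end{document}
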